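\documentclass{article}

\usepackage{amsmath,amssymb,enumerate}

\newcommand{\RR}{{\mathbb{R}}}
\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\KK}{{\mathbb{K}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\cH}{{\mathcal{H}}}
\newcommand{\cP}{{\mathcal{P}}}
\newcommand{\trace}{\operatorname{tr}}
\newcommand{\proof}{{\noindent\bf Proof: }}
\newcommand{\proofof}[1]{{\noindent\bf Proof of #1: }}
\newcommand{\qed}{\hfill$\blacksquare$\par\medbreak}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}

\title{Local shift strategies cannot deflate\\ nonsymmetric matrices quickly}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The shifted $QR$ algorithm iterates isospectral maps on Hessenberg matrices
until \textit{deflation}, when a subdiagonal entry drops below $\delta$ times
the norm. The classical strategies for choosing shifts are \textit{local}:
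they look only at the last few rows of the iterates.
On symmetric matrices one of them, Wilkinson's, always deflates in
$O(\log(1/\delta))$ steps. We prove that it has no nonsymmetric counterpart.
Take any deterministic strategy which reads the last $k$ rows, with unlimited
memory and computing power, and whose shifts are at most polynomially larger
than the entries it has read. Then its worst deflation time is at least a power
of $1/\delta$, for real as well as for complex matrices.
Over the complex numbers a power of $1/\delta$ is also attainable.
For single shifts which stay near Ritz values the lower bound is of order
$1/\delta$. Francis's double shift, supplemented by any periodic schedule of
exceptional shifts computed from the last two rows, has a periodic orbit which
never deflates. We also show that no choice of shifts splits every symmetric
tridiagonal matrix of order $n$ near its middle in $o(n)$ steps.
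\end{abstract}

\medbreak

{\noindent\bf MSC2020-class:} 65F15, 37N30, 68Q17.

\section{Introduction}

We are concerned with the speed of the shifted $QR$ algorithm when shifts are
chosen in the traditional way, by inspecting the bottom of the matrix.
For symmetric matrices one such rule is known to be fast.
We prove that, under a mild growth condition, every such rule is slow on some
nonsymmetric matrices.
Arithmetic is exact throughout, and the proofs use little beyond linear algebra.

Let $\KK$ be $\RR$ or $\CC$.
A square matrix $H$ is \textit{Hessenberg} if $(H)_{ij} = 0$ for $i > j+1$;
any matrix is easily brought to this form by a unitary conjugation.
If a subdiagonal entry vanishes, the eigenvalue problem splits into two smaller
ones. If none does, a diagonal unitary conjugation makes them all positive.
Let $\cH_n$ be the set of $n \times n$ Hessenberg matrices over $\KK$ with
positive subdiagonal entries, which we number from the bottom:
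\[ b_j(H) = (H)_{n-j+1,n-j}, \qquad 1 \le j < n. \]
Given a monic $p \in \KK[x]$ with $p(H)$ invertible, factor $p(H) = QR$,
with $Q$ unitary and $R$ upper triangular with positive diagonal.
The \textit{shifted $QR$ step} is
\[ F_p(H) = Q^\ast H Q = R H R^{-1} \in \cH_n, \]
and the roots of $p$ are the \textit{shifts}.
A \textit{shift strategy} picks polynomials $p_t$ and generates the orbit
$H_{t+1} = F_{p_t}(H_t)$.
Its goal is \textit{$\delta$-deflation}: $b_j(H_t) \le \delta \|H_0\|$ for some
$j$, where $\|\cdot\|$ is the operator norm.
(A shift equal to an eigenvalue splits the matrix at once and counts as
deflation. This never happens in our examples.)

On symmetric matrices Wilkinson's strategy always deflates (\cite{Wilkinson}),
and it does so in $O(\log(1/\delta))$ steps, uniformly in $n$
(\cite{DT}, \cite{HP}).
Leite, Saldanha and Tomei (\cite{LST}) treated the symmetric dynamics for a whole
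class of strategies at once. They found rates of convergence near deflation and
showed that continuous strategies fail for topological reasons;
Wilkinson's escapes by being discontinuous.

Whether some strategy does equally well on nonsymmetric matrices has been the
main theoretical question about the algorithm since the 1960s
(see \cite{Smale} and the history in \cite{BGS1}).
For the classical rules, the record is one of counterexamples and repairs.
Francis's shifts (\cite{Francis}) have fixed points (\cite{Parlett}) and
Rayleigh quotient iteration fails on open sets (\cite{BS}).
\textit{Exceptional shifts} were added to the programs to break cycles
(\cite{MPW}), and were defeated in turn (\cite{BD}, \cite{Day}).
Each of these examples concerns one rule and leaves hope for the next.

Positive results have come from other designs.
Banks, Garza-Vargas and Srivastava (\cite{BGS1}, \cite{BGS2}) obtain deflation in
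$O(\log(1/\delta))$ steps, given a bound on the condition number of the
eigenvectors. Their strategy tries out several steps before committing to one,
and its degree, or else its cost, grows with the bound.
There are also nearly cubic algorithms for the nonsymmetric eigenvalue problem
which are not $QR$ iterations; see \cite{Colbrook1} and \cite{Colbrook2}
for recent ones.
We show that some departure from the classical design is unavoidable.

Fix $k \ge 1$. The \textit{corner} $B(H)$ of $H \in \cH_n$, $n > k$, is the
$k \times (k+1)$ block which holds all nonzero entries of the last $k$ rows.
A \textit{local strategy of order $k$} is a sequence of functions $\sigma_t$,
with values in the monic polynomials over $\KK$ of degree between $1$ and $k$,
which prescribe
\[ p_t = \sigma_t\big(B(H_0), \ldots, B(H_t)\big). \]
The functions need not be continuous or even computable, and they may depend on
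$n$ and $\delta$. The strategy is \textit{tempered}, with exponent $c$, if every
root $s$ of $\sigma_t(B_0,\ldots,B_t)$ satisfies
\[ |s| \le (n+t)^c \, \max_{i \le t} \|B_i\|. \]
The Rayleigh, Wilkinson and Francis strategies are local and tempered.
So are multishift strategies with a bounded number of shifts, the exceptional
shifts of \cite{MPW}, and every deterministic way of alternating among these.

\begin{theo}
\label{theo:main}
Given $k \ge 1$ and $c \ge 0$ there exists $\gamma > 0$ with the following
property. For every local strategy of order $k$ over $\RR$ or $\CC$ which is
tempered with exponent $c$, and every $n > k$, there exists $H_0 \in \cH_n$ such
that, for $0 \le t \le n/k - 2$:
\begin{enumerate}[(a)]
\item $b_j(H_t) \ge n^{-\gamma}\|H_0\|$ for all $j$;
\item $\|y (H_t - zI)\| \ge n^{-\gamma} \|H_0\| \, \|y\|$ for every $z \in \CC$
and every complex row vector $y$ supported on the last $k$ coordinates.
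\end{enumerate}
\end{theo}

Taking $n$ just below $\delta^{-1/\gamma}$, we see that the strategy needs at
least $\delta^{-1/\gamma}/k - 3$ steps for a single $\delta$-deflation.
No bound polynomial in $\log(n/\delta)$ can hold, and the gap between symmetric
and nonsymmetric matrices is exponential.
Item (b) says that \textit{aggressive early deflation} (\cite{BBM}) with a window
of size at most $k$ does not help either, since that test succeeds only when some
vector in the window has a small residual.

The theorem does not cover random shifts, trial steps, orders growing with $n$,
or strategies which consult other parts of the matrix
(one of the exceptional shifts in LAPACK is computed from the top rows).
We do not know whether temperedness can be dropped.
The matrices we construct are fitted to the exact values of the shifts, and we
make no claim about their behavior under rounding.

Our exponent $\gamma$ grows quickly with $k$.
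For strategies of the familiar kind it may be taken to be essentially $1$.
Call a local strategy over $\CC$ \textit{anchored}, with constant $C$, if all
$p_t = x - s_t$ have degree one and each $s_t$ lies within
$C \max_{j \le k} b_j(H_i)$ of the numerical range of the trailing $k \times k$
block of $H_i$, for some $i \le t$.
This is a nonsymmetric relative of the simple strategies of \cite{LST}.
Ritz values, the eigenvalues of trailing blocks, correspond to $C = 0$.

\begin{theo}
\label{theo:anchored}
For every strategy of order $k$ which is anchored with constant $C$, and every
$n > k$, there exists $H_0 \in \cH_n$ such that
\[ b_j(H_t) \ge \frac{\|H_0\|}{(C+1)\,n} \qquad
\hbox{for all $j$ and all $t < n-k$.} \]
\end{theo}

If the strategy applies as many shifts per step as it reads rows, and remembers
nothing but a periodic counter, it can be stopped forever.

\begin{theo}
\label{theo:periodic}
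Let $\sigma_0, \ldots, \sigma_{L-1}$ be arbitrary functions from $k \times (k+1)$
corners to monic polynomials of degree exactly $k$, over $\RR$ or $\CC$, and let
$p_t = \sigma_{t \bmod L}(B(H_t))$.
Then for some $n$ there exists $H_0 \in \cH_n$ whose orbit is periodic.
In particular, all subdiagonal entries stay bounded away from zero.
\end{theo}

For $k = 2$ and $\KK = \RR$ this includes Francis's double shift with exceptional
shifts at regular intervals. No formula in the last two rows makes that
algorithm globally convergent.

In the generality of Theorem \ref{theo:main}, on the other hand, a power of
$1/\delta$ is the correct kind of bound.

\begin{theo}
\label{theo:upper}
Over $\CC$ there is a tempered local strategy of order $1$ which
$\delta$-deflates every $H_0 \in \cH_n$ in $O(\delta^{-13})$ steps,
uniformly in $n$.
\end{theo}

Our last result concerns symmetric matrices and arbitrary shifts.
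It is pointed out in \cite{LST} that one would prefer deflation near the middle
of the matrix, and that no easily computable iteration is known to achieve it.
Shifted $QR$ steps cannot achieve it in $o(n)$ steps.

\begin{theo}
\label{theo:middle}
Let $T \in \cH_n$ be the symmetric tridiagonal matrix with zero diagonal and
off-diagonal entries equal to $1$. If $T'$ is obtained from $T$ by steps with a
total of $m$ shifts, real or complex, then for all $j$
\[ b_j(T') \ge \frac12 \sin\frac{\pi j}{n} - \frac{5m}{n}. \]
\end{theo}

Theorems \ref{theo:main}, \ref{theo:anchored} and \ref{theo:periodic} are proved
by an adversary, in the manner of the resisting oracles of \cite{NY}: it invents
corners in response to the shifts and produces the matrix only at the end.
A corner is encoded by a norm on polynomials of degree at most $k$, and a step
imposes a linear relation between consecutive norms.
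Any sequence of norms obeying these relations comes from an actual orbit, on
which all subdiagonal entries can be controlled.
This is in the spirit of the theorems which prescribe the behavior of GMRES and
of Arnoldi's method (\cite{GPS}, \cite{DM}).
The matrices involved generalize the weighted cyclic permutations used in
\cite{BGS1} to show how Ritz shifts stall.
What remains is a game in dimension $k+1$, where the adversary must keep its norms
well conditioned against shifts of every size.

Section 2 translates steps and corners into the language of polynomials.
Section 3 introduces cyclic models, which already give
Theorem \ref{theo:anchored}.
In Section 4 we realize prescribed corners and deduce
Theorem \ref{theo:periodic}.
The game is won in Section 5, which ends with the proof of
Theorem \ref{theo:main}.
Theorem \ref{theo:upper} is proved in Section 6.
The proof of Theorem \ref{theo:middle} is independent of the rest and is given in
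the Appendix.

\section{Steps, corners and norms on polynomials}

Let $V$ be an inner product space of dimension $n$ over $\KK$; inner products are
linear in the first variable.
Let $A: V \to V$ be linear and let $v$ be a \textit{cyclic} vector, so that
$v, Av, \ldots, A^{n-1}v$ is a basis.
Let $y_0, \ldots, y_{n-1}$ be the result of applying Gram-Schmidt to this basis,
and define $H(A,v) \in \cH_n$ by
\[ (H(A,v))_{n-i,n-j} = \langle A y_i, y_j \rangle, \qquad 0 \le i,j < n. \]
The isometry from $V$ to row vectors which takes $y_i$ to $e_{n-i}^\ast$ turns
$A$ into right multiplication by $H = H(A,v)$. Hence $\|H\| = \|A\|$ and
\begin{equation}
\label{eq:row}
\|e_n^\ast f(H)\| = \|f(A)v\|/\|v\|
\end{equation}
for all $f \in \KK[x]$.
Multiplying $v$ by a nonzero scalar does not change $H(A,v)$, and every matrix in
$\cH_n$ has this form.
The following is the well known link between $QR$ steps and inverse iteration.

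\begin{lemma}
\label{lemma:inverse}
If $p(A)$ is invertible then $F_p(H(A,v)) = H(A, p(A)^{-1}v)$.
\end{lemma}

\proof
Identify $V$ with row vectors, so that $A$ is right multiplication by
$H = H(A,v)$ and $v$ is a multiple of $e_n^\ast$.
Write $p(H) = QR$ and $H' = Q^\ast H Q$.
The vectors $y_i' = e_{n-i}^\ast Q^\ast$ are orthonormal and satisfy
$y_i' H = \sum_j (H')_{n-i,n-j}\, y_j'$.
Since $H' \in \cH_n$, they form the Gram-Schmidt basis associated with $y_0'$.
Finally $Q^\ast = R\,p(H)^{-1}$ gives $y_0' = (R)_{nn}\, e_n^\ast p(H)^{-1}$.
\qed

Let $\cP_j$ be the space of polynomials of degree at most $j$, with
$\cP_{-1} = \{0\}$, and let $|f|$ be the Euclidean norm of the vector of
coefficients of $f$.
A \textit{norm} on $\cP_k$ always means one which comes from an inner product.
The \textit{condition number} of a norm $G$ is
\[ \kappa(G) = \frac{\max_{|f|=1} G(f)}{\min_{|f|=1} G(f)}. \]
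Let $q_0, \ldots, q_k$ be the orthonormal polynomials of $G$, with positive leading
coefficients.
The \textit{corner} $B(G)$ is the $k \times (k+1)$ matrix with entries
$\langle x q_i, q_j \rangle_G$, $0 \le i < k$, $0 \le j \le k$, with rows counted
from the bottom and columns from the right.
Neither $\kappa(G)$ nor $B(G)$ changes when $G$ is multiplied by a positive
constant.

\begin{lemma}
\label{lemma:corner}
If $n > k$ and $\|f(A)v\| = G(f)$ for all $f \in \cP_k$ then $B(H(A,v)) = B(G)$.
The entries of $B(G)$ have modulus at most $\kappa(G)$.
\end{lemma}

\proof
The first claim holds because $y_i = q_i(A)v$ for $i \le k$.
For the second, $|xq_i| = |q_i|$, so that
$|\langle xq_i, q_j\rangle_G| \le G(xq_i) \le \kappa(G)\,G(q_i) = \kappa(G)$.
\qed

Let $p$ be monic of degree $d \le k$.
A norm $G'$ \textit{follows $G$ through $p$} if there exists $r > 0$ such that
\[ G'(pf) = r\, G(f) \qquad \hbox{for all } f \in \cP_{k-d}. \]
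By Lemma \ref{lemma:inverse}, this relation holds between the norms of
consecutive matrices in an orbit.
We shall see that it is the only restriction.

\section{Cyclic models}

Let $p_t$ be monic polynomials of degrees $d_t \ge 1$ and let $r_t > 0$, where the
index $t$ runs over $\ZZ/N\ZZ$, $N \ge 2$. Put $n = \sum_t d_t$.
Let $V$ have a basis divided into $N$ \textit{blocks}, block $t+1$ consisting of
$d_t$ vectors $u_{t+1,0}, \ldots, u_{t+1,d_t-1}$. Write $v_t = u_{t,0}$.
The \textit{cyclic model} is the operator $A$ determined by
\begin{equation}
\label{eq:model}
u_{t+1,a} = A^a v_{t+1} \quad (0 \le a < d_t), \qquad
p_t(A)\, v_{t+1} = r_t\, v_t.
\end{equation}
Thus $A$ moves each vector of block $t+1$ to the next one, and takes the last one
to $r_t v_t$ plus a combination of vectors of block $t+1$.
Let $Z$ be the matrix of $A$ in this basis. Up to sign, its nonzero entries are
coefficients of the $p_t$ and the numbers $r_t$.

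List the blocks in the order $t, t-1, \ldots, t-N+1$, and call the resulting list
of basis vectors $w^t_0, \ldots, w^t_{n-1}$. Then $w^t_0 = v_t$ and, for $i < n-1$,
\begin{equation}
\label{eq:triangular}
A w^t_i \in \beta^t_i\, w^t_{i+1} + \operatorname{span}(w^t_0, \ldots, w^t_i),
\end{equation}
where $\beta^t_i$ is either $1$ or one of the numbers $r_\tau$.
In particular each $v_t$ is cyclic, and for $j < n$
\begin{equation}
\label{eq:flag}
\{ f(A) v_t \;|\; f \in \cP_j \} = \operatorname{span}(w^t_0, \ldots, w^t_j).
\end{equation}
No inner product has been chosen so far, and any choice yields an orbit.

\begin{lemma}
\label{lemma:cyclic}
Give $V$ an inner product for which the Gram matrix of the basis has eigenvalues
in $[\mu,\nu]$, $\mu > 0$, and put $H_t = H(A,v_t)$.
Then, for all $t$ and $j$, we have $H_{t+1} = F_{p_t}(H_t)$ and
\[ \|H_t\| \le \sqrt{\nu/\mu}\;\|Z\|, \qquad
b_j(H_t) \ge \sqrt{\mu/\nu}\; \min(1, r_0, \ldots, r_{N-1}). \]
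\end{lemma}

\proof
The range of $p_t(A)$ is invariant under $A$ and contains the cyclic vector $v_t$.
Hence $p_t(A)$ is invertible and Lemma \ref{lemma:inverse} applies.
The bound on the norm is a change of basis.
Let $\ell_i$ be the distance from $w^t_i$ to the span of
$w^t_0, \ldots, w^t_{i-1}$, so that $\sqrt\mu \le \ell_i \le \sqrt\nu$.
By (\ref{eq:triangular}), $b_{i+1}(H_t) = \beta^t_i\, \ell_{i+1}/\ell_i$.
\qed

\proofof{Theorem \ref{theo:anchored}}
Take $N = n$, $p_t = x - s_t$ and $r_t = 1$, and declare the basis $(v_t)$ to be
orthonormal. The numbers $s_t$ are still to be chosen.
Since $Av_{t+1} = s_t v_{t+1} + v_t$, the matrix $H_t$ has ones on the subdiagonal
and in position $(1,n)$, and its diagonal, read from the bottom, is
$s_{t-1}, s_{t-2}, \ldots, s_{t-n}$. All other entries vanish.
The corner $B(H_t)$ therefore depends only on $s_{t-1}, \ldots, s_{t-k}$.

Put $s_{-1} = \cdots = s_{-k-1} = 0$.
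For $t = 0, \ldots, n-k-2$ in turn, let $s_t$ be the shift which the strategy
prescribes after seeing $B(H_0), \ldots, B(H_t)$; these corners involve only
numbers already defined.
By Lemma \ref{lemma:cyclic}, the orbit of $H_0$ under the strategy begins with
$H_0, \ldots, H_{n-k-1}$.

The numerical range of a trailing block seen up to time $t$ lies in the disk of
radius $1 + \max_{-k \le i<t} |s_i|$ about the origin.
By induction $|s_t| \le (C+1)(t+1)$.
Hence $\|H_0\| \le 1 + \max_t |s_t| \le (C+1)n$, while all subdiagonal entries
equal $1$.
\qed

Programs often compare a subdiagonal entry with its two diagonal neighbors rather
than with $\|H_0\|$.
For that test and single shifts, no hypothesis on the size of the shifts is
needed. Repeat the construction with $r_t = 1 + |s_t| + |s_{t-1}|$: for $n-k-1$
steps, every subdiagonal entry exceeds the sum of the moduli of its neighbors.

For the test by norm, however, this construction does not prove
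Theorem \ref{theo:main}.
Each shift appears in the next corner, and a tempered strategy may answer with a
shift twice as large. Then $\|H_0\|$ is exponential in $n$ and the early
subdiagonal entries are negligible.
The adversary has to hide large shifts from the strategy, and for this it needs
other inner products.

\section{Prescribing corners}

We use a special case of the theorem on positive completions of partial matrices
(\cite{DG}, \cite{GJSW}), and include the short proof.
For $\KK = \RR$, Hermitian means real symmetric.

\begin{lemma}
\label{lemma:completion}
Let $I_1, \ldots, I_m$ be intervals covering $\{1, \ldots, n\}$, with increasing
left endpoints and increasing right endpoints.
Let $\Gamma_a \ge \mu I$ be Hermitian matrices indexed by $I_a$, such that
$\Gamma_a$ and $\Gamma_{a+1}$ agree on $I_a \cap I_{a+1}$.
Then there is a Hermitian $n \times n$ matrix $\Gamma \ge \mu I$ whose principal
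submatrix on $I_a$ is $\Gamma_a$ for every $a$.
\end{lemma}

\proof
Subtracting $\mu I$, we may assume that $\mu = 0$.
Suppose we have vectors indexed by $I_1 \cup \cdots \cup I_a$ whose Gram matrix
extends $\Gamma_1, \ldots, \Gamma_a$.
Take a second family, indexed by $I_{a+1}$, with Gram matrix $\Gamma_{a+1}$.
The indices common to the two families are those in $I_a \cap I_{a+1}$, and on
them the Gram matrices agree.
So the second family can be moved isometrically, into a larger space if necessary,
so as to coincide with the first on the common indices.
Proceed by induction.
\qed

\begin{prop}
\label{prop:realize}
For each $k$ there exists $\gamma_1$ with the following property.
Let $p_0, \ldots, p_{N-1}$ be monic, of degrees $1 \le d_t \le k$, and let
$G_0, \ldots, G_N$ be norms on $\cP_k$ such that $G_t(1) = 1$ and $G_{t+1}$ follows
$G_t$ through $p_t$. Let $n \ge k + 1 + \sum_t d_t$, and let $\Lambda$ be an upper
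bound for $n$, all $\kappa(G_t)$ and all $|p_t|$.
Then there exist $H_0, \ldots, H_N \in \cH_n$ such that:
\begin{enumerate}[(a)]
\item $H_{t+1} = F_{p_t}(H_t)$ for $t < N$;
\item $B(H_t) = B(G_t)$ and $\|e_n^\ast f(H_t)\| = G_t(f)$ for $f \in \cP_k$;
\item $\|H_t\| \le \Lambda^{\gamma_1}$ and
$b_j(H_t) \ge \Lambda^{-\gamma_1}$ for all $j$.
\end{enumerate}
\end{prop}

\proof
We may assume $N \ge 1$: otherwise append $p_0 = x$ and argue with the single
window $W_0$ below, using in place of the cyclic model the cyclic permutation of
$n$ basis vectors.
Call a quantity \textit{controlled} if it is at most a power of $\Lambda$, with
exponent depending only on $k$. Since $\Lambda \ge 2$, constants depending only on
$k$ are controlled.

From $G_t(1) = 1$ we have $|f|/\Lambda \le G_t(f) \le \Lambda |f|$.
The constant relating $G_{t+1}$ to $G_t$ is $r_t = G_{t+1}(p_t)$, which lies in
$[\Lambda^{-1}, \Lambda^2]$.
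Close the cycle with $p_N = x^{d_N}$ and $r_N = 1$, where
$d_N = n - \sum_{t<N} d_t \ge k+1$, and form the cyclic model with $N+1$ blocks.
Its matrix $Z$ has controlled norm.

For $0 \le t \le N$ consider the \textit{window}
$W_t = (w^t_0, \ldots, w^t_k)$. Using (\ref{eq:flag}), we prescribe on its span the
inner product for which
\begin{equation}
\label{eq:prescribe}
\|f(A)v_t\| = G_t(f), \qquad f \in \cP_k.
\end{equation}
List the blocks in the order $N, N-1, \ldots, 0$.
Block $0$ has at least $k+1$ elements, so the windows $W_N, \ldots, W_0$ are
intervals of this list, with increasing endpoints.
The vectors common to $W_{t+1}$ and $W_t$ span
$\{f(A)v_t \;|\; f \in \cP_{k-d_t}\}$.
For such $f$, (\ref{eq:model}) gives
$f(A)v_t = r_t^{-1}(p_tf)(A)v_{t+1}$, to which $W_{t+1}$ assigns the length
$r_t^{-1}G_{t+1}(p_tf) = G_t(f)$.
Thus consecutive prescriptions agree.

The $(k+1) \times (k+1)$ matrix expressing $v_t, Av_t, \ldots, A^kv_t$ in terms of
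$W_t$ has controlled entries, because $\|Z\|$ is controlled.
By (\ref{eq:triangular}) it is triangular, with diagonal entries at least
$\Lambda^{-k}$, so its inverse is also controlled.
Hence the Gram matrix prescribed on $W_t$ has eigenvalues in $[\mu, 1/\mu]$, for
some $\mu \le 1$ with $1/\mu$ controlled.

Assign length $1$ to the basis vectors which lie in no window, treating each as an
interval by itself.
Lemma \ref{lemma:completion} yields a Gram matrix $\Gamma \ge \mu I$ satisfying
(\ref{eq:prescribe}) for all $t$.
Its eigenvalues are at most $\trace \Gamma \le n/\mu$.
For $H_t = H(A,v_t)$, items (a) and (c) follow from Lemma \ref{lemma:cyclic}, and
item (b) from (\ref{eq:row}) and Lemma \ref{lemma:corner}.
\qed

When $p$ has degree $k$, every norm follows every other norm through $p$.
The adversary may then show the same corner forever, and the only difficulty is to
complete the Gram matrix around a closed cycle.

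\smallskip

\proofof{Theorem \ref{theo:periodic}}
Let $G(f) = |f|$, $p_t = \sigma_{t \bmod L}(B(G))$ and $r_t = |p_t|$.
Form the cyclic model with $N$ blocks of size $k$, where $N \ge 4$ is a large
multiple of $L$.
For each $t \in \ZZ/N\ZZ$ prescribe $\|f(A)v_t\| = |f|$, $f \in \cP_k$, on the
window $W_t$, which now consists of block $t$ followed by $v_{t-1}$.
The windows $W_{t+1}$ and $W_t$ share the single vector $v_t$, to which both assign
length $1$, and there are no other overlaps.
At most $L$ different Gram matrices are prescribed, so their eigenvalues lie in an
interval $[\mu,1/\mu]$ independent of $N$.

For each $\tau \in \ZZ/N\ZZ$, discard the window $W_\tau$ but keep the prescribed
lengths of its vectors.
The other windows are intervals in the list $(w_i^{\tau-1})$.
Lemma \ref{lemma:completion} gives $\Gamma^\tau \ge \mu I$ with the correct diagonal
and the correct entries on every window except $W_\tau$.
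All entries of $\Gamma^\tau$ have modulus at most $1/\mu$.

The average $\bar\Gamma$ of the $N$ matrices $\Gamma^\tau$ satisfies
$\bar\Gamma \ge \mu I$.
A prescribed off-diagonal position belongs to exactly one window, so $\bar\Gamma$
misses its value by at most $2/(\mu N)$.
There are at most $2k$ such positions in each row.
Correcting all of them changes $\bar\Gamma$ by a Hermitian matrix of norm at most
$4k/(\mu N)$, which is less than $\mu$ for large $N$.

We obtain an inner product with $B(H(A,v_t)) = B(G)$ for all $t$.
On $H(A,v_t)$, at time $t$, the strategy therefore chooses $p_t$.
By Lemma \ref{lemma:cyclic}, the orbit of $H(A,v_0)$ is the periodic sequence
$(H(A,v_t))$.
\qed

\section{Keeping the norms well conditioned}

In view of Proposition \ref{prop:realize}, the adversary must answer each shift with
a new norm, while keeping condition numbers polynomially bounded.
It is essential that the bound does not depend on the size of the shifts, since
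otherwise the strategy could escalate.
Until the proof of Theorem \ref{theo:main}, all polynomials in this section are
complex.

\begin{prop}
\label{prop:game}
For each $k$ there exists $\gamma_0$ with the following property.
Let $n \ge 2$. There is a rule which, given arbitrary complex numbers
$s_0, \ldots, s_{n-1}$ one at a time, produces norms $G_0, \ldots, G_n$ on $\cP_k$
such that $G_{i}$ depends only on $s_0, \ldots, s_{i-1}$, $G_{i+1}$ follows $G_i$
through $x - s_i$, and $\kappa(G_i) \le n^{\gamma_0}$ for all $i$.
\end{prop}

The rule combines two moves, one for small shifts and one for large shifts.
To measure their effect, put $U(G) = \max_{|f|=1} G(f)$ and
\[ \kappa_j(G) = \frac{U(G)}{\min\{G(f) \;|\; f \in \cP_j,\ |f| = 1\}},
\qquad 0 \le j \le k. \]
With the convention $\kappa_{-1} = 1$ we have
$\kappa_{-1} \le \kappa_0 \le \cdots \le \kappa_k = \kappa$.
Norms of operators on $\cP_k$ are taken with respect to $|\cdot|$.

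Let $\partial_s g = (g - g(s))/(x-s)$.
The \textit{insertion} of $s$ takes $G$ to the norm $G'$ defined by
\[ G'(g)^2 = |g(s)|^2 + \left( \frac{G(\partial_s g)}{U(G)} \right)^2. \]
Since $G'((x-s)f) = G(f)/U(G)$ for $f \in \cP_{k-1}$, the norm $G'$ follows $G$
through $x-s$.
An insertion spreads good conditioning from $\cP_j$ to $\cP_{j+1}$, however badly
$G$ behaves elsewhere.

\begin{lemma}
\label{lemma:insert}
If $G'$ is obtained from $G$ by inserting $s$ then, for $-1 \le j < k$,
\[ \kappa_{j+1}(G') \le 4\,(1+|s|)^{k+1}\, \kappa_j(G). \]
\end{lemma}

\proof
We have $\partial_s = \sum_{i=0}^{k-1} s^i \partial_0^{\,i+1}$ and
$\|\partial_0\| \le 1$.
Hence $|\partial_s g|$, like $|g(s)|$, is at most $(1+|s|)^k |g|$, and
$U(G') \le 2(1+|s|)^k$.
If $g \in \cP_{j+1}$ then $\partial_s g \in \cP_j$, so
\[ |\partial_s g| \le \kappa_j(G)\, \frac{G(\partial_s g)}{U(G)}
\le \kappa_j(G)\, G'(g). \]
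From $g = g(s) + (x-s)\partial_s g$ we obtain
$|g| \le 2(1+|s|)\,\kappa_j(G)\,G'(g)$.
\qed

Let $J: \cP_k \to \cP_k$ be multiplication by $x$ modulo $x^{k+1}$, so that
$\|J\| = 1$ and $J^{k+1} = 0$.
For $s \ne 0$, the \textit{slide} by $s$ takes $G$ to
\[ G'(g) = G\big( (I - J/s)^{-1} g \big). \]
If $f \in \cP_{k-1}$ then $(x-s)f = -s(I - J/s)f$, so
$G'((x-s)f) = |s|\,G(f)$, and again $G'$ follows $G$ through $x - s$.
Slides are unipotent and commute, so their effect accumulates only polynomially.

\begin{lemma}
\label{lemma:slide}
Let $G'$ be obtained from $G$ by at most $n$ slides, all by numbers of modulus at
least $\rho \ge 1$. Then:
\begin{enumerate}[(a)]
\item $\kappa(G') \le (k+1)^2 n^{2k}\, \kappa(G)$;
\item if $0 \le j \le k$ and $\rho \ge 4n\,\kappa_j(G)$ then
$\kappa_j(G') \le 2\kappa_j(G)$.
\end{enumerate}
\end{lemma}

\proof
We have $G' = G \circ M$, where $M$ is a product of at most $n$ factors
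$(I - J/s)^{-1}$. Expand $M$ and $M^{-1}$ in powers of $J$.
In each, the coefficient of $J^i$ is a sum of at most $n^i$ terms of modulus at
most $\rho^{-i}$. Thus $\|M^{\pm1}\| \le (k+1)n^k$, which gives (a).

Under the hypothesis of (b), writing $\kappa_j = \kappa_j(G)$,
\[ \|M - I\| \le \sum_{i \ge 1} (4\kappa_j)^{-i} \le \frac{1}{3\kappa_j}. \]
So $U(G') \le \frac43 U(G)$. For $f \in \cP_j$ with $|f| = 1$ we have
\[ G'(f) \ge G(f) - U(G)\,\|M - I\| \ge \frac{2\,U(G)}{3\kappa_j}, \]
and (b) follows.
\qed

Alternating the two moves carelessly would multiply the condition number by a
polynomial factor again and again.
We arrange them in \textit{rounds} of $k+1$ insertions, so that each complete round
erases the damage done before it.

\smallskip

\proofof{Proposition \ref{prop:game}}
Define bounds $\theta_j$ and thresholds $\rho_j$ by
$\theta_{-1} = \rho_{-1} = 1$ and
\[ \theta_{j+1} = 8\,(1+\rho_j)^{k+1}\,\theta_j \quad (-1 \le j < k), \qquad
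\rho_j = 4n\,\theta_j \quad (0 \le j < k). \]
All are bounded by powers of $n$ with exponents depending only on $k$.

Start with $G_0(f) = |f|$. A round passes through \textit{stages}
$-1, 0, \ldots, k-1$. Suppose that $s$ arrives during stage $j$.
If $|s| > \rho_j$, slide by $s$ and remain in stage $j$.
Otherwise insert $s$ and pass to stage $j+1$.
On reaching stage $k$ the round is complete, and a new one begins at stage $-1$.

We claim that $\kappa_j \le \theta_j$ whenever stage $j$ is entered, for
$0 \le j \le k$.
During stage $-1$ we have $\kappa_{-1} = 1$ by convention, so the insertion which
ends this stage gives $\kappa_0 \le \theta_0$, by Lemma \ref{lemma:insert}.
Suppose that stage $j$, $0 \le j < k$, is entered with $\kappa_j \le \theta_j$.
By Lemma \ref{lemma:slide}(b), $\kappa_j \le 2\theta_j$ throughout the stage.
The insertion which ends it has $|s| \le \rho_j$, and Lemma \ref{lemma:insert} gives
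$\kappa_{j+1} \le \theta_{j+1}$. This proves the claim.

Every round therefore begins with $\kappa \le \theta_k$, whatever happened earlier.
A round, complete or not, consists of at most $k+1$ runs of slides and at most
$k+1$ insertions.
A run, or any initial part of it, multiplies $\kappa$ by at most
$(k+1)^2n^{2k}$, by Lemma \ref{lemma:slide}(a).
An insertion multiplies $\kappa$ by at most $4(1+\rho_{k-1})^{k+1}$, by
Lemma \ref{lemma:insert} and the inequality $\kappa_{k-1} \le \kappa$.
So $\kappa$ is bounded at all times by a power of $n$ with exponent depending only
on $k$.
\qed

\proofof{Theorem \ref{theo:main}}
Let $N = \lfloor (n-1)/k \rfloor - 1$, so that $N \ge n/k - 2$ and
$kN + k + 1 \le n$.
We define norms $G_t$ and polynomials $p_t$ over $\KK$ by playing the rule of
Proposition \ref{prop:game} against the strategy.
At time $t$, let $G_t$ be the current norm of the rule, restricted to polynomials
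with coefficients in $\KK$ and scaled so that $G_t(1) = 1$.
For $t < N$ put
\[ p_t = \sigma_t\big(B(G_0), \ldots, B(G_t)\big) \]
and give the complex roots of $p_t$ to the rule, one at a time.
Fewer than $n$ numbers are given in all.
Applying the relation for each root in turn, we see that $G_{t+1}$ follows $G_t$
through $p_t$.
Restriction does not increase condition numbers, so
$\kappa(G_t) \le n^{\gamma_0}$.

By Lemma \ref{lemma:corner}, $\|B(G_t)\| \le (k+1)n^{\gamma_0}$.
Since the strategy is tempered, all shifts have modulus at most
$S = (2n)^c (k+1) n^{\gamma_0}$, and $|p_t| \le (1+S)^k$.
Thus Proposition \ref{prop:realize} applies with $\Lambda$ a power of $n$ whose
exponent depends only on $k$ and $c$. Let $H_0, \ldots, H_N$ be the matrices it
provides.

Run the strategy on $H_0$.
If it has produced $H_0, \ldots, H_t$, with $t < N$, then it has seen the corners
$B(G_0), \ldots, B(G_t)$. It therefore chooses $p_t$ and produces $H_{t+1}$.
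So $H_0, \ldots, H_N$ is the beginning of the orbit, and
$b_j(H_t) \ge \Lambda^{-2\gamma_1}\|H_0\|$, proving (a).

For (b), notice that
$\Lambda^{-1}|f| \le \|e_n^\ast f(H_t)\| \le \Lambda |f|$ for all complex
$f \in \cP_k$; when $\KK = \RR$, separate real and imaginary parts.
Write $y = e_n^\ast f(H_t)$ with $f \in \cP_{k-1}$ and put $g = (x-z)f$, so that
$y(H_t - zI) = e_n^\ast g(H_t)$.
If $|z| \le 1$ then $f = \partial_z g$, and if $|z| > 1$ then
$f = -z^{-1}(I - J/z)^{-1}g$. In either case $|f| \le (k+1)|g|$. Hence
\[ \|y(H_t - zI)\| \ge \frac{\|y\|}{(k+1)\Lambda^2}, \]
and (b) follows because $\|H_0\| \le \Lambda^{\gamma_1}$.
\qed

\section{A slow strategy which always deflates}

Here $\KK = \CC$. Steps with very large shifts approximate the Toda flow
$H(A, e^{\tau A}v)$ in complex time $\tau$.
We show that this flow comes close to deflation somewhere in every large disk, and
then search the disk exhaustively. The resulting strategy is of no practical use.
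For $y \ne 0$ put
\[ \varrho(y) = \min_{z \in \CC} \frac{\|(A - zI)y\|}{\|y\|}, \]
which equals $b_1(H(A,y))$ when $y$ is cyclic.

\begin{lemma}
\label{lemma:toda}
For $v \ne 0$ and $R > 0$ there exists $\tau \in \CC$ with $|\tau| \le R$ and
$\varrho(e^{\tau A}v)^2 \le 2\|A\|/R$.
\end{lemma}

\proof
Let $y = e^{\tau A}v$ and $\phi(\tau) = \log\|y\|^2$. Then
\[ \tfrac14 \Delta\phi =
\frac{\|Ay\|^2\|y\|^2 - |\langle Ay,y\rangle|^2}{\|y\|^4} = \varrho(y)^2. \]
Let $\epsilon$ be the minimum of $\varrho(y)^2$ on the disk $|\tau| \le R$.
There $\phi - \epsilon|\tau|^2$ is subharmonic, and the maximum principle gives
$\epsilon R^2 \le \max_{|\tau| = R} \phi - \phi(0) \le 2R\|A\|$.
\qed

\proofof{Theorem \ref{theo:upper}}
The shifts are $s_t = b_1(H_0)/h_t$, where $(h_t)$ is a fixed sequence divided into
consecutive \textit{sweeps} $m = 1, 2, \ldots$\,.
In sweep $m$ all $h_t$ have modulus $m^{-7}$, and their partial sums, counted from
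the start of the sweep, come within $1/m$ of every point of the disk
$|\tau| \le m^2$.
Following horizontal lines $1/m$ apart, this takes at most $C_0m^{12}$ steps, where
$C_0$ is an absolute constant.
Since $m \le t+1$, the strategy is tempered with exponent $7$.

By scaling, assume that $b_1(H_0) = 1$, and put $a = \|H_0\| \ge 1$.
We may assume that $a < 1/\delta$ and that no shift is an eigenvalue, since
otherwise deflation has occurred.
Choose $C_1 \ge 4$ with $1/C_1 + C_0/C_1^2 \le 1/2$ and let
$m = \lceil C_1/\delta \rceil$, so that $a \le m/C_1$.
Let $H(A,v)$ be the iterate at the start of sweep $m$.

By Lemma \ref{lemma:inverse}, each step of this sweep multiplies the vector, up to
a scalar, by
\[ (I - h_tA)^{-1} = \exp(h_tA + E_t), \qquad \|E_t\| \le |h_t|^2a^2, \]
where $E_t$ is a function of $A$.
The norms of the $E_t$ add up to at most $C_0m^{-2}a^2 \le C_0/C_1^2$.
Take $\tau$ from Lemma \ref{lemma:toda}, with $R = m^2$.
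Some iterate in the sweep equals $H(A, e^Ee^{\tau A}v)$, where $E$ commutes with
$A$ and $\|E\| \le a/m + C_0/C_1^2 \le 1/2$. For this iterate
\[ b_1 \le e^{2\|E\|}\,\varrho(e^{\tau A}v) \le \frac{e\sqrt{2a}}{m}
\le \frac{4a}{m} \le \delta a. \]
The first $m$ sweeps contain at most $C_0m^{13}$ steps.
\qed

\section{Appendix: Proof of Theorem \ref{theo:middle}}

We use an almost conserved current, a familiar device in the study of transport.
Put $i = n-j$ and $b = b_j(T') = (T')_{i+1,i}$, and let
$\eta_a = \sin(\pi a/n)$, so that $\eta_i = \eta_j$.
If $i + m \ge n$ then $\eta_j \le \pi m/n$ and there is nothing to prove.
Assume therefore that $i + m < n$.

We have $T' = Q^\ast TQ$, where $p(T) = QR$ and $p$ is the product of the
polynomials of all the steps, of degree $m$.
Let $P$ be the orthogonal projection onto the span of the first $i$ columns of
$Q$, and let $P_0$ be the one onto the span of $e_1, \ldots, e_{i+m}$.
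Since $Q = p(T)R^{-1}$, the range of $P$ is contained in that of $P_0$, and
$P_0 - P$ is an orthogonal projection of rank $m$.

Let $Y$ be the skew-symmetric tridiagonal matrix with $(Y)_{a,a+1} = \eta_a$, so
that $\|Y\| \le 2$.
Using $\eta_0 = \eta_n = 0$, one checks that $D = YT - TY$ is symmetric and that
its only nonzero entries on or above the diagonal are
\[ (D)_{a,a} = 2(\eta_a - \eta_{a-1}), \qquad
(D)_{a,a+2} = \eta_a - \eta_{a+1}. \]
Hence $\|D\| \le 4\pi/n$ and $\trace(P_0D) = 2\eta_{i+m}$.

The matrix $T'$ is Hermitian and tridiagonal. So, in the basis of columns of $Q$,
the commutator $TP - PT$ has only two nonzero entries, both of modulus $b$.
Therefore
\[ |\trace(PD)| = |\trace(Y(TP - PT))| \le 4b. \]
Together with $|\trace((P_0 - P)D)| \le m\|D\|$, this gives
$2\eta_{i+m} \le 4b + 4\pi m/n$.
Since $\eta_{i+m} \ge \eta_i - \pi m/n$, we conclude that
\[ b \ge \frac{\eta_j}{2} - \frac{3\pi m}{2n} \ge
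\frac12 \sin\frac{\pi j}{n} - \frac{5m}{n}. \]
\qed

\end{document}
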